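\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{informal}[theorem]{Informal Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Teps}{\mathcal{T}^{\varepsilon}}

\title{A Short Proof of the Optimal Manipulability Bound\\ for Probabilistic Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit a theorem of Ding and Weinberg on match fixing~\cite{DW21}. Suppose that matches are decided independently, with all win probabilities within $\eps$ of $1/2$. Under both Randomized Death Match and Randomized Single Elimination Bracket, two teams who fix their match raise their joint chance of winning by at most $\eps/3+2\eps^2/3$, and no Condorcet-consistent rule has a smaller guarantee.

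We give a short, self-contained proof which treats both rules, every $\eps$, and every number of teams at once. A single first-moment inequality replaces the separate case analyses of the two rules. The proof applies unchanged to any knockout rule which draws a uniformly random matching in each round.
\end{abstract}

\section{Introduction}
A tournament rule looks at the results of all $\binom n2$ matches among $n$ teams and names a champion, possibly at random. One would like the rule to be \emph{Condorcet-consistent}, so that a team which wins every match is always champion. One would also like no two teams to be able to raise their joint chance of winning by fixing the match between them. These goals are incompatible~\cite{APT09,AK10}, so \cite{SSW17} keep the first and ask how small the gain from fixing can be made. They show that the answer is $1/3$.

The example which forces $1/3$ has match results that are known in advance. Ding and Weinberg~\cite{DW21} let the results be independent, with every win probability in $[1/2-\eps,1/2+\eps]$, and determine the answer for every $\eps$. They show that it is attained by two rules. Randomized Death Match (RDM) plays one uniformly random pair in each round and eliminates the loser. Randomized Single Elimination Bracket (RSEB) plays a uniformly seeded bracket.

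\subsection{Our Results: One Argument for Both Rules}
We give a simpler proof of their theorem. Below, a \emph{knockout rule} (Definition~\ref{def:knockout}) plays a prescribed number of disjoint, uniformly random matches in each round and eliminates the losers. RDM and RSEB are both knockout rules.

\begin{informal}[See Theorem~\ref{thm:main}; due to~\cite{DW21} for RDM and RSEB]
Let $\eps\in[0,1/2]$, and let matches be independent with win probabilities in $[1/2-\eps,1/2+\eps]$. Under any knockout rule, two teams gain at most $\eps/3+2\eps^2/3$ by fixing their match. Every Condorcet-consistent rule lets some pair gain at least this much in some such tournament.
\end{informal}

The proof relies on no earlier result. It also confirms, for symmetric draws, the expectation in~\cite[Section~1.2]{DW21} that the bound extends to other rules whose rounds are matchings.

\subsection{Technical Highlights}
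Suppose that $v$ throws its match to $u$. Call another team a \emph{threat} if it is more likely to beat $v$ than to beat $u$. The bound is the product
\[
(\tfrac12+\eps)\cdot 2\eps\cdot\tfrac13 .
\]
The first factor bounds the probability that the fix changes the result of the match. The second bounds the value of advancing $u$ in place of $v$, and this value is positive only if a threat remains. The third bounds the probability that $u$ and $v$ meet while a threat remains.

The difficulty lies in the third factor. One must show that, in each round, the opportunity to profit is at least twice as likely to vanish as to be used. In a bracket, $u$ and $v$ play simultaneously, so the ways in which it can vanish overlap. The proof in~\cite{DW21} computes these overlaps. For RSEB it splits on how many teams distinguish $u$ from $v$, then on the size of the field, and ends by enumerating the draws of an eight-slot bracket. RDM is argued separately.

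Our main observation is that the overlaps need not be computed. If $k$ threats remain and $N$ of them are drawn against $u$ or $v$, then the opportunity vanishes with probability at least $N/k$. This bound is linear in $N$, so only $\mathbb E[N]$ matters, and $\mathbb E[N]$ is exactly $2k$ times the probability that $u$ meets $v$. The number of threats cancels, and the format and the size of the field never enter. We also need neither the recursive framework of~\cite[Theorem~4.2]{DW21} nor their coupling for interchangeable teams~\cite[Lemma~5.1]{DW21}.

\subsection{Further Related Work}
The closest work is~\cite{DW21}, which to our knowledge contains the only earlier proof for general $\eps$. We keep several of its ideas: passing to extreme win probabilities, comparing $u$ and $v$ along a common ``gauntlet'' of opponents, weighing good against bad events round by round, and the three-team example for the lower bound. Deterministic forms of the gauntlet, the two-to-one comparison and the example appear in~\cite{SSW17}, which analyzes RSEB through two injections between sets of brackets. What is new here is the proof of Lemma~\ref{lem:meet}, together with the one-sided notion of threat that it uses. The class of knockout formats comes from~\cite{ACKPR17}, who study win probabilities rather than manipulation.

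More recently, \cite{DLW26} prove by induction that fixing a match in RDM multiplies a pair's chance of winning by at most $3/2$. This implies the bound $1/3$ for RDM, but does not address RSEB or the improvement for $\eps<1/2$. Other work considers stronger fairness notions and larger coalitions~\cite{SWZZ20,DinW22,MSS24}, or partially transferable utilities~\cite{PSX24}.

\subsection{Roadmap}
Section~\ref{sec:prelim} sets up the model and accounts for the factor $1/2+\eps$. Section~\ref{sec:rules} defines knockout rules. Section~\ref{sec:key} proves the key lemma, which gives the factor $1/3$. Section~\ref{sec:optimal} supplies the factor $2\eps$ and concludes the proof, and Section~\ref{sec:conclusion} discusses its scope.

\section{Preliminaries}\label{sec:prelim}
\subsection{Tournament Rule Basics}
\begin{definition}[Tournament Rule]
A \emph{deterministic tournament} specifies a winner for each pair from a finite set of teams. A \emph{tournament rule} $r$ assigns to each deterministic tournament $T$ a distribution over its teams. We write $r_i(T)$ for the probability that $i$ is champion, and $r_S(T):=\sum_{i\in S}r_i(T)$.
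\end{definition}

\begin{definition}[Condorcet-Consistent]
A rule $r$ is \emph{Condorcet-consistent} if $r_i(T)=1$ whenever $i$ beats all other teams in $T$.
\end{definition}

\subsection{Independent Probabilistic Tournaments}
Throughout, fix $\eps\in[0,1/2]$ and put
\[
a:=\tfrac12+\eps,\qquad b:=\tfrac12-\eps,\qquad\text{so that}\qquad a+b=1,\quad a-b=2\eps,\quad ab\le\tfrac14 .
\]

\begin{definition}[$\eps$-Bounded Tournament]
In an \emph{independent probabilistic tournament} $T$, team $i$ beats team $j$ with probability $p_{ij}=1-p_{ji}$, independently across pairs, and $r_S(T)$ denotes the average over these results. The class $\Teps$ consists of all such tournaments, on any number of teams, with every $p_{ij}\in[b,a]$. We call $T$ \emph{extreme} if every $p_{ij}\in\{a,b\}$.
\end{definition}

\begin{definition}[Manipulability]
A pair $S=\{u,v\}$ \emph{manipulates} $T$ to $T'$ by replacing $p_{uv}$ with any $p'_{uv}\in[0,1]$. Its \emph{gain} is $r_S(T')-r_S(T)$. Let $\alpha_2^r(\Teps)$ be the supremum of the gain over all $T\in\Teps$, all pairs and all manipulations. Let $\alpha_2(\Teps)$ be the infimum of $\alpha_2^r(\Teps)$ over Condorcet-consistent rules $r$.
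\end{definition}

Let $\Delta_{uv}(T)$ be the value of $r_S$ when $p_{uv}$ is set to $1$, minus its value when $p_{uv}$ is set to $0$. By independence, $r_S(T)$ is affine in each parameter $p_{ij}$, $i<j$. In particular,
\begin{equation}\label{eq:gain}
r_S(T')-r_S(T)=(p'_{uv}-p_{uv})\cdot\Delta_{uv}(T).
\end{equation}

\begin{proposition}\label{prop:reduce}
If $\Delta_{uv}(T)\le 2\eps/3$ for all extreme $T$ and all ordered pairs $(u,v)$, then $\alpha_2^r(\Teps)\le 2\eps a/3$.
\end{proposition}
\begin{proof}
As $\Delta_{uv}$ is affine in each parameter, we can move the parameters one at a time to an endpoint of $[b,a]$ without decreasing it. So the hypothesis extends to all $T\in\Teps$. Given a manipulation, name the two teams so that $p'_{uv}\ge p_{uv}$. Then $0\le p'_{uv}-p_{uv}\le 1-b=a$, and~\eqref{eq:gain} gives the claim.
\end{proof}

\section{Knockout Tournament Rules}\label{sec:rules}
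\begin{definition}[Knockout Rule]\label{def:knockout}
A \emph{knockout rule} first adds some number (possibly zero) of \emph{dummy} teams. Dummies lose to all real teams, and matches between dummies are settled in any fixed way. In round $t=1,2,\dots$, the rule draws a uniformly random set of $m_t\ge1$ disjoint pairs from the remaining teams, and eliminates the loser of each pair. The last team left is champion. The number of dummies and the numbers $m_t$ depend only on the number $n$ of real teams.
\end{definition}

\begin{definition}[RDM and RSEB]\label{def:two}
\emph{Randomized Death Match} is the knockout rule with no dummies and $m_t=1$. \emph{Randomized Single Elimination Bracket} is the knockout rule which pads the field to $n':=2^{\lceil\log_2 n\rceil}$ teams and has $m_t=n'/2^t$.
\end{definition}

These are the rules of~\cite{DW21} (see Appendix~\ref{app:rules}). A real team can only be eliminated by a real team, so the champion is real. An undefeated team is never eliminated, so every knockout rule is Condorcet-consistent.

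We reveal the result of a match only when it is played. Every match played eliminates one of its participants. Hence, given the history so far, the matches among the remaining teams are still independent and have their original probabilities.

\section{Key Lemma}\label{sec:key}
Fix a knockout rule, an extreme tournament $T$, and an ordered pair $(u,v)$ of real teams.

\begin{definition}[Threat]
A team $x\notin\{u,v\}$ is a \emph{threat} if $p_{ux}>p_{vx}$.
\end{definition}

Dummies are not threats. Since $T$ is extreme, every threat has $p_{ux}=a$ and $p_{vx}=b$.

\begin{definition}[Open Round]
A round is \emph{open} if $u$, $v$ and at least one threat remain when it starts. Let $B$ be the event that $u$ is paired with $v$ in an open round.
\end{definition}

Note that $B$ does not depend on the result of the match between $u$ and $v$.

\begin{lemma}\label{lem:meet}
$\Pr[B]\le 1/3$.
\end{lemma}
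\begin{proof}
Let $B_t$ be the event that round $t$ is open and pairs $u$ with $v$. Let $G_t$ be the event that round $t$ is open, does not pair $u$ with $v$, and eliminates $u$, or $v$, or all remaining threats. Either event makes $t$ the last open round, so the events $B_1,G_1,B_2,G_2,\dots$ are disjoint. It therefore suffices to show that $\Pr[G_t]\ge2\Pr[B_t]$ for each $t$, since then $3\Pr[B]\le\sum_t(\Pr[B_t]+\Pr[G_t])\le1$.

Condition on any history after which round $t$ is open, and let $k\ge1$ be the number of remaining threats. Any two remaining teams are paired with the same probability $\beta$, so $\Pr[B_t]=\beta$. Let $N\in\{0,1,2\}$ count the threats paired with $u$ or $v$, so that $\mathbb E[N]=2k\beta$. We claim that
\begin{equation}\label{eq:key}
\Pr[G_t\mid N]\ \ge\ N/k .
\end{equation}
Taking expectations in~\eqref{eq:key} gives $\Pr[G_t]\ge2\beta$, as required.

To prove~\eqref{eq:key} we may assume $N\ge1$, so $u$ is not paired with $v$. If $N=k$, then $G_t$ is certain: either some threat eliminates $u$ or $v$, or all threats lose. Otherwise $k\ge N+1$, and $G_t$ occurs unless the threats lose all $N$ of these matches. For $N=1$ that has probability $(a+b)/2=1/2$, because the threat's opponent is equally likely to be $u$ or $v$. For $N=2$ it has probability $ab\le1/4$. Thus $\Pr[G_t\mid N]\ge1-2^{-N}\ge N/(N+1)\ge N/k$.
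\end{proof}

\section{Optimal Bounds for Probabilistic Tournaments}\label{sec:optimal}
We first record the lower bound of~\cite[Lemma~6.1]{DW21}. Appendix~\ref{app:lower} gives a brief proof using their example.

\begin{lemma}\label{lem:lower}
$\alpha_2(\Teps)\ge 2\eps a/3$.
\end{lemma}

\subsection{Gauntlets: The Value of Choosing Who Advances}
We keep the setting of Section~\ref{sec:key}.

\begin{lemma}\label{lem:gauntlet}
$\Delta_{uv}(T)\le2\eps\cdot\Pr[B]$.
\end{lemma}
\begin{proof}
Run the rule twice with the same draws and results, except that $u$ beats $v$ in the first run and $v$ beats $u$ in the second. If $u$ and $v$ are never paired, the runs coincide and contribute nothing to $\Delta_{uv}(T)$. Otherwise, condition on the history through the round which pairs them. The survivors of that round are $A\cup\{u\}$ in the first run and $A\cup\{v\}$ in the second, for the same set $A$.

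Play the remaining rounds on $A$ together with a stand-in which wins all its matches, and let the \emph{gauntlet} $\Gamma\subseteq A$ be the set of its opponents. This set is determined by the draws and by the results within $A$. Now put $u$ or $v$ in the stand-in's place. The draws ignore names, so play proceeds identically until that team first loses, and it is champion exactly when it beats all of $\Gamma$. The conditional contribution to $\Delta_{uv}(T)$ is therefore
\[
\mathbb E\Big[\prod_{x\in\Gamma}p_{ux}-\prod_{x\in\Gamma}p_{vx}\Big].
\]
Suppose $\Gamma$ contains $j$ threats, and let $c\le1$ be the product of $p_{ux}$ over its other members. The first product equals $ca^j$ and the second is at least $cb^j$, so their difference is at most $a^j-b^j$. Outside $B$ we have $j=0$, and this bound is $0$. For $j\ge1$,
\[
a^j-b^j=(a-b)\sum_{i=0}^{j-1}a^ib^{j-1-i}\le(a-b)(a+b)^{j-1}=2\eps .\qedhere
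\]
\end{proof}

\subsection{RDM, RSEB, and All Other Knockout Rules}
The following contains Theorems~6.4 and~6.5 of~\cite{DW21}.

\begin{theorem}\label{thm:main}
For every $\eps\in[0,1/2]$ and every knockout rule $r$, in particular for RDM and RSEB,
\[
\alpha_2^r(\Teps)=\alpha_2(\Teps)=\tfrac13\eps+\tfrac23\eps^2 .
\]
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:meet} and~\ref{lem:gauntlet} give $\Delta_{uv}(T)\le2\eps/3$ for all extreme $T$ and all $(u,v)$. Since $r$ is Condorcet-consistent, Lemma~\ref{lem:lower} and Proposition~\ref{prop:reduce} yield
\[
2\eps a/3\le\alpha_2(\Teps)\le\alpha_2^r(\Teps)\le2\eps a/3,
\]
and $2\eps a/3=\eps/3+2\eps^2/3$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}
RDM and RSEB are optimal for the same reason: each round is a matching, drawn without regard to the teams' names. The upper bound is preserved by mixtures of rules, so the numbers $m_t$ may also be chosen at random. It also uses $\eps$-boundedness only for matches involving $u$ or $v$.

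As in the theorem of~\cite{DW21}, our pair commits to its manipulation before the draw. We do not treat the variant, discussed informally there, in which it decides when the match is played. Nor do we settle their question of whether Randomized King of the Hill~\cite{SWZZ20} attains the same bound: its rounds are not matchings, and both of our main lemmas use that property. Finally, it would be interesting to know whether an analogue of~\eqref{eq:key} can shorten the analysis of three-team coalitions in~\cite{DinW22}.

\appendix
\section{Omitted Proofs}
\subsection{Omitted Details from Section~\ref{sec:rules}}\label{app:rules}
In~\cite{DW21}, RSEB discards the dummies after each round and pads the field afresh. This gives the same rule as Definition~\ref{def:two}. More than $n'/2$ teams are real, so more than $n'/4$ and at most $n'/2$ real teams survive the first round. Padding afresh thus restores a field of exactly $n'/2$ teams, with as many dummies as were discarded. The same holds in each later round.

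\subsection{Omitted Proofs from Section~\ref{sec:optimal}}\label{app:lower}
\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $r$ be Condorcet-consistent. Let $C$ be a cyclic deterministic tournament on three teams, and let $C'$ be its reverse. Let $T\in\Teps$ agree with $C$ on each match with probability $a$. Pick any team $w$, and name the other two so that, in $C$, $u$ beats $w$, $w$ beats $v$, and $v$ beats $u$.

To compute $\Delta_{uv}(T)$, condition on the two matches of $w$. If $w$ wins both or loses both, then $r_{\{u,v\}}$ is $0$ or $1$ respectively, whatever the third result. With probability $a^2$ both matches agree with $C$. A win for $u$ over $v$ then leaves $u$ undefeated and a loss produces $C$, so the difference is $r_w(C)$. With probability $b^2$ both agree with $C'$, and the difference is likewise $-r_w(C')$. Hence
\[
\Delta_{uv}(T)=a^2\,r_w(C)-b^2\,r_w(C').
\]
Over the three choices of $w$ these values sum to $a^2-b^2=2\eps$, so one of them is at least $2\eps/3$. By~\eqref{eq:gain}, that pair gains at least $2\eps a/3$ by raising $p_{uv}$ from $b$ to $1$.
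\end{proof}

\end{document}
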